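# Critical Fourier Uniqueness Pairs from a Band-Limited Window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lysen's theorem on Fourier uniqueness pairs of critical density. The proof averages one elementary inequality over the translates of a band-limited window. It uses only the convexity of the density function, so the smoothness, log-concavity and growth assumptions of the theorem can be dropped. Lysen's uniqueness theorem for strongly asymmetric pairs follows from the same statement. The window also gives the corresponding frame bounds for density functions of at least linear growth.

## 1. Introduction

Throughout, the Fourier transform of $f\in L^1\cap L^2$ is normalized as
$$\hat f(\xi):=\int_{\mathbb R}f(x)e^{-2\pi ix\xi}\,dx,$$
and $\|\cdot\|$ is the norm of $L^2(\mathbb R)$. By the Shannon–Whittaker formula, a function with spectrum in $[-\frac12,\frac12]$ is determined by its values on $\mathbb Z$. Radchenko and Viazovska [7] found a symmetric counterpart: an even Schwartz function is determined by the values of $f$ and $\hat f$ at $0,\sqrt1,\sqrt2,\dots$. Between these examples lies the formula of Bondarenko, Radchenko, and Seip [1], whose nodes are logarithms of integers and zeros of the zeta function.

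We work in the space $\mathcal H:=\{f\in L^2:\|xf\|+\|\xi\hat f\|<\infty\}$. If $f\in\mathcal H$, then both $f$ and $\hat f$ belong to the Sobolev space $H^1$ and are therefore continuous.

**Definition A (Fourier uniqueness pair).** Two sets $\Lambda,M\subset\mathbb R$ form a *uniqueness pair* for $\mathcal H$ if the only $f\in\mathcal H$ with $f|_\Lambda=0$ and $\hat f|_M=0$ is $f=0$.

The order of the two sets is immaterial, since $\overline{\hat f}$ has Fourier transform $\bar f$. We always assume that $\Lambda=(\lambda_j)_{j\in\mathbb Z}$ and $M=(\mu_j)_{j\in\mathbb Z}$ are increasing sequences tending to $\pm\infty$ as $j\to\pm\infty$, and we write
$$\Delta\lambda_j:=\lambda_{j+1}-\lambda_j,\qquad \Delta\mu_j:=\mu_{j+1}-\mu_j.$$
For an increasing function $S:[0,\infty)\to[0,\infty)$, we set $S^{-1}(y):=\inf\{t\ge0:S(t)\ge y\}$.

## 2. Prior results

Following work of Ramos and Sousa [8], Kulikov, Nazarov, and Sodin [5] proved that $(\Lambda,M)$ is a uniqueness pair for $\mathcal H$ whenever
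$$\limsup_{|j|\to\infty}|\lambda_j|^{p-1}\Delta\lambda_j<\tfrac12,\qquad \limsup_{|j|\to\infty}|\mu_j|^{q-1}\Delta\mu_j<\tfrac12,\qquad \tfrac1p+\tfrac1q=1.$$
They also showed that $\frac12$ cannot be increased. Bondarenko and Seip [2] have since shown that $\mathcal H$ cannot be replaced by $L^1\cap L^2$.

### 2.1. Critical and asymmetric pairs

Lysen [6] reached the constant $\frac12$ itself, for much more general densities, by imposing a condition on every gap.

**Definition B (Admissible functions [6]).** Let $S:[0,\infty)\to[0,\infty)$ be increasing.

- $S$ is *subexponentially admissible* if it is convex and $C^1$, if on some half-line it is $C^3$ with $(S^2)'$ log-concave, and if $\int_0^\infty(1+t^2)^{-1}\log^+S(t)\,dt<\infty$.
- $S$ is *widely admissible* if $S(t)=\tilde S(t^s)$, where $s>0$, the function $\tilde S$ is entire with non-negative Taylor coefficients, and $\tilde S'(t)=o(\tilde S(t)^{3/2-\delta})$ as $t\to\infty$ for some $0<\delta<\frac12$.

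**Theorem A ([6, Theorem 1]).** *If $S$ or $S^{-1}$ is subexponentially admissible, then there are constants $d,\tilde d$ such that every pair with*
$$S(|\lambda_j|+\tilde d)\,\Delta\lambda_j\le\tfrac12,\qquad S^{-1}(|\mu_j|+d)\,\Delta\mu_j\le\tfrac12\qquad(j\in\mathbb Z)$$
*is a uniqueness pair for $\mathcal H$.*

**Theorem B ([6, Theorem 2]).** *If $S$ is widely admissible, then there is a function $\varepsilon:\mathbb R\to\mathbb R$, tending to $0$ at $\pm\infty$, such that every pair with*
$$(1+\varepsilon(\lambda_j))\max\{S^{-1}(|\lambda_j|),1\}\,\Delta\lambda_j\le\tfrac12,\qquad (1+\varepsilon(\mu_j))\max\{S(|\mu_j|),1\}\,\Delta\mu_j\le\tfrac12\qquad(j\in\mathbb Z)$$
*is a uniqueness pair for $\mathcal H$.*

### 2.2. The choice of window

The proofs in [6], which build on [5], multiply $f$ by translates of a compactly supported window. The Fourier transform of such a window has tails, and these must be controlled against the growth of $S$. For Theorem A this is done with the Beurling–Malliavin multiplier theorem and a log-concavity lemma. For Theorem B it is done with a different window for each Taylor coefficient of $\tilde S^2$, followed by Cauchy estimates. We know of no other proofs. This suggests a question:

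> *Can the window be chosen independently of $S$?*

It can. We give the window compact support in frequency instead. Its tails then lie in the space variable, where they meet only the concave function $S^{-1}$, and a second moment suffices to control them. Apart from Plancherel's theorem and Jensen's inequality, we need only the classical Wirtinger inequality on an interval.

## 3. Uniform criticality

**Definition 1 (Profile).** A *profile* is a convex, increasing function $S:[0,\infty)\to[0,\infty)$ with $S(0)=0$.

**Theorem 1.** *There is an absolute constant $A$ with the following property. Let $S$ be a profile and put $\kappa:=2+S^{-1}(A)$. If*
$$\bigl(S^{-1}(|\lambda_j|)+\kappa\bigr)\Delta\lambda_j\le\tfrac12,\qquad \max\{S(|\mu_j|),1\}\,\Delta\mu_j\le\tfrac12\qquad(j\in\mathbb Z),\tag{1}$$
*then $(\Lambda,M)$ is a uniqueness pair for $\mathcal H$.*

The proof is in Section 5. Theorem A follows by shifting the profile.

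**Corollary 1.** *The conclusion of Theorem A holds whenever $S$ or $S^{-1}$ is convex and increasing.*

*Proof.* Interchanging the two sets if necessary, assume that $S$ is convex. The profiles $R_b(t):=S(t+b)-S(b)$ are non-decreasing in $b$, so $R_b^{-1}(A)$ stays bounded as $b\to\infty$. Fix $b$ with $b\ge2+R_b^{-1}(A)$ and $S(b)\ge1$, and take $\tilde d:=b$ and $d:=S(b)$. Then
$$S(t+\tilde d)\ge\max\{R_b(t),1\},\qquad S^{-1}(t+d)=R_b^{-1}(t)+b\ge R_b^{-1}(t)+2+R_b^{-1}(A).$$
Hence $(M,\Lambda)$ satisfies (1) with the profile $R_b$. ∎

*Remark 1.* Corollary 1 allows arbitrarily fast growth. In particular it applies to $S(t)=2\pi e^{4\pi t}$, which describes the average spacing of the nodes in [1] and is not subexponentially admissible.

## 4. Strong asymmetry

### 4.1. Uniqueness

Theorem B also follows from Theorem 1, and the condition on $\tilde S'$ is not needed.

**Corollary 2.** *The conclusion of Theorem B holds for every non-constant $S(t)=\sum_{n\ge0}a_nt^{ns}$, where $s>0$, $a_n\ge0$, and the series converges for all $t\ge0$.*

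*Proof.* Suppose first that $R(t):=\sum_{ns\ge1}a_nt^{ns}$ is not identically zero. Then $R$ is a profile, and $R\sim S$ at infinity because the omitted terms are $o(t)$. For each $\eta>0$ and all large $t$, convexity gives
$$R(t)\le S(t)\le(1+\eta)R(t)\le R((1+\eta)t).$$
Thus $R^{-1}\sim S^{-1}$ as well. In the remaining case $S(t)\sim ct^a$ with $0<a<1$. We then use the profile $(t/c)^{1/a}$ and interchange the two sets.

In both cases Theorem 1 provides functions $P\sim S^{-1}$ and $Q\sim S$ such that the conditions $P(|\lambda_j|)\Delta\lambda_j\le\frac12$ and $Q(|\mu_j|)\Delta\mu_j\le\frac12$ imply uniqueness. It remains to set
$$1+\varepsilon(t):=\max\left\{\frac{P(|t|)}{\max\{S^{-1}(|t|),1\}},\ \frac{Q(|t|)}{\max\{S(|t|),1\}}\right\}.\qquad ∎$$

### 4.2. Frame bounds

The same window gives the frame bounds of [6, Theorem 3] when $S$ grows at least linearly. They play no part in the uniqueness results above. Put
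$$\|f\|_{H(S)}^2:=\int_{\mathbb R}(1+x^2)|f(x)|^2\,dx+\int_{\mathbb R}(1+S^2(|\xi|))|\hat f(\xi)|^2\,d\xi.$$

**Theorem 2.** *Let $S$ be widely admissible with $\liminf_{t\to\infty}S(t)/t>0$, and let $0<\underline\alpha\le\overline\alpha<\frac12$. There are positive constants $K=K(S,\overline\alpha)$ and $C$ with the following property. If all the numbers*
$$\max\{S^{-1}(|\lambda_j|),K\}\,\Delta\lambda_j\quad\text{and}\quad\max\{S(|\mu_j|),K\}\,\Delta\mu_j$$
*lie in $[\underline\alpha,\overline\alpha]$, then every $f\in\mathcal H$ satisfies*
$$C^{-1}\|f\|^2_{H(S)}\le\sum_j\Delta\lambda_j(1+\lambda_j^2)|f(\lambda_j)|^2+\sum_j\Delta\mu_j(1+S^2(|\mu_j|))|\hat f(\mu_j)|^2\le C\|f\|^2_{H(S)}.$$

*Remark 2.* The assumption of at least linear growth does not appear in [6]. It excludes only the case $S(t)\sim ct^a$ with $a<1$, for which we claim no frame bounds. Some restriction is necessary. If $S(t)=t^a$ with $a<\frac12$, then shrinking bumps of height one at $\lambda_0$ tend to zero in $H(S)$, so the upper bound fails.

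## 5. Proof of Theorem 1

The idea of playing Wirtinger's inequalities for $f$ and $\hat f$ against each other is due to Kulikov, Nazarov, and Sodin [5, Section 4]. Their use of convexity, and the averaging over translates of a window, are also central in [6]. Lemma 2 below is the standard Plancherel computation for the short-time Fourier transform (see [3]). Our contribution is Lemma 1, which makes a band-limited window usable.

Fix a function $g$ with $\|g\|=1$ such that $\hat g$ is smooth, even, non-negative and supported in $[-1,1]$. Then $g$ is a real, even Schwartz function. Put
$$m_k:=\int_{\mathbb R}|y|^kg(y)^2\,dy,\qquad D:=m_2+\frac{m_3}{m_1},\qquad A:=D+2.$$

Given a profile $S$, we write $w:=S^{-1}$ and $S_k(\xi):=S((|\xi|-k)_+)$. The function $w$ is concave and increasing with $w(0)=0$, so it is subadditive. At each $u>0$ it has a supporting line: there are $a\ge0$ and $b>0$ with $w(y)\le a+by$ for all $y\ge0$, with equality at $y=u$. Since $|\xi|\le k+w(S_k(\xi))$, the triangle inequality gives
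$$\|\xi\hat h\|\le(k+a)\|h\|+b\|S_k\hat h\|\qquad(h\in\mathcal H).\tag{2}$$

**Lemma A (Wirtinger [4, §7.7]).** *If $h\in H^1(I)$ vanishes at both endpoints of a bounded interval $I$, then $\int_I|h|^2\le(|I|/\pi)^2\int_I|h'|^2$.*

Assume (1). All gaps are then shorter than $1$, so $(|x|-1)_+\le|\lambda_j|$ on $[\lambda_j,\lambda_{j+1}]$, and likewise for $M$. We sum Lemma A over the gaps and use $\|h'\|=2\pi\|\xi\hat h\|$ and $\|(\hat f)'\|=2\pi\|xf\|$. For $h,f\in\mathcal H$, this gives
$$\bigl\|\bigl(w((|x|-1)_+)+\kappa\bigr)h\bigr\|\le\|\xi\hat h\|\qquad\text{if }h|_\Lambda=0,\tag{3}$$
$$\|S_1\hat f\|\le\|xf\|\qquad\text{if }\hat f|_M=0.\tag{4}$$

If $h$ is concentrated near a point $v$, then (3) forces it to have frequencies of size at least $w(|v|)$. The next lemma bounds the loss for a general $h$ by its second moment about $v$.

**Lemma 1.** *If $h\in\mathcal H$ vanishes on $\Lambda$, then for every $v\in\mathbb R$,*
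$$\|S_2\hat h\|^2\ge\int_{\mathbb R}\Bigl[v^2+2|v|\bigl(D-(x-v)^2\bigr)\Bigr]|h(x)|^2\,dx.$$

*Proof.* We may assume that $\|h\|=1$ and $N:=\|S_2\hat h\|<\infty$. Put
$$\sigma:=\|(x-v)h\|>0,\qquad u:=|v|+D-\sigma^2.$$
It suffices to prove that $N\ge u$, because then
$$N^2\ge2|v|N-v^2\ge v^2+2|v|(D-\sigma^2).$$

We may assume that $u>0$. Since $|v|\le(|x|-1)_++1+|x-v|$ and $|x-v|\le\sigma^2+(x-v)^2/\sigma^2$, the monotonicity and subadditivity of $w$ give
$$w(u)\le w((|x|-1)_+)+w\Bigl(D+1+\frac{(x-v)^2}{\sigma^2}\Bigr)\qquad(x\in\mathbb R).$$
Integrate against the probability measure $|h(x)|^2\,dx$. By Jensen's inequality, the last term contributes at most $w(D+2)=\kappa-2$. Hence, by Cauchy–Schwarz and (3),
$$2+w(u)\le\int_{\mathbb R}\bigl(w((|x|-1)_+)+\kappa\bigr)|h(x)|^2\,dx\le\|\xi\hat h\|.$$
Now apply (2) with $k=2$ and the supporting line at $u$. We get $2+a+bu\le2+a+bN$, that is, $u\le N$. ∎

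For $f\in\mathcal H$ and $v\in\mathbb R$, define $f_v(x):=f(x)g(x-v)$.

**Lemma 2.** *For $f\in\mathcal H$ and $k\ge0$, we have $\int_{\mathbb R}\|S_{k+1}\widehat{f_v}\|^2\,dv\le\|S_k\hat f\|^2$.*

*Proof.* We have $\widehat{f_v}(\xi)=\int\hat f(\xi-\eta)\hat g(\eta)e^{-2\pi iv\eta}\,d\eta$. Plancherel's theorem in the variable $v$ gives
$$\int_{\mathbb R}|\widehat{f_v}(\xi)|^2\,dv=\int_{-1}^1|\hat f(\xi-\eta)|^2|\hat g(\eta)|^2\,d\eta.$$
Multiply by $S_{k+1}(\xi)^2$, use $S_{k+1}(\xi)\le S_k(\xi-\eta)$ for $|\eta|\le1$, and integrate in $\xi$. ∎

*Proof of Theorem 1.* Since $g$ is even,
$$\int_{\mathbb R}|x+y|\,g(y)^2\,dy=\int_{\mathbb R}\max\{|x|,|y|\}\,g(y)^2\,dy\ge\max\{|x|,m_1\}.$$
Our choice of $D$ therefore gives
$$D\int_{\mathbb R}|x+y|\,g(y)^2\,dy\ge m_2|x|+m_3\ge\int_{\mathbb R}|x+y|\,y^2g(y)^2\,dy.$$
Substituting $v=x+y$, we conclude that for every $x$,
$$\int_{\mathbb R}\Bigl[v^2+2|v|\bigl(D-(x-v)^2\bigr)\Bigr]g(x-v)^2\,dv\ge\int_{\mathbb R}(x+y)^2g(y)^2\,dy=x^2+m_2.\tag{5}$$

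Let $f\in\mathcal H$ satisfy $f|_\Lambda=0$ and $\hat f|_M=0$. Each $f_v$ belongs to $\mathcal H$ and vanishes on $\Lambda$. Applying (4), then Lemma 2, and then Lemma 1 together with (5), we obtain
$$\|xf\|^2\ \ge\ \|S_1\hat f\|^2\ \ge\ \int_{\mathbb R}\|S_2\widehat{f_v}\|^2\,dv\ \ge\ \|xf\|^2+m_2\|f\|^2.$$
Fubini's theorem applies in the last step because the absolute value of the integrand on the left of (5) has integral $O(1+x^2)$. Since $\|xf\|<\infty$ and $m_2>0$, it follows that $f=0$. ∎

## 6. Proof of Theorem 2

We first note that $S'=o(S^2)$ at infinity. If $\tilde S$ is a polynomial, then $S'=O(S/t)$. Otherwise $S'=o(t^{s-1}S^{3/2})$, and $S$ dominates every power of $t$.

Let $R$ be the profile from the first case in the proof of Corollary 2. Then $R'\le S'$, so $R'=o(R^2)$. As $K\to\infty$, the ratio $\max\{R,K\}/\max\{S,K\}$ tends to $1$ uniformly, and the same holds for the inverses. After slightly enlarging $[\underline\alpha,\overline\alpha]$, we may therefore assume that $S$ is a profile with $S'=o(S^2)$. We also have $w'=o(w^2)$, by concavity.

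Fix $\theta\in(2\overline\alpha,1)$. For $K\ge1$, put
$$W(x):=\max\{w(|x|),K\},\qquad V(\xi):=\max\{S(|\xi|),K\}.$$
The Lipschitz constants of $1/W$ and $1/V$ tend to zero as $K\to\infty$. Hence $W/W(\lambda_j)\to1$ on $[\lambda_j,\lambda_{j+1}]$, uniformly in $j$, and likewise for $V$ and $M$. For large $K$, it follows that $W\Delta\lambda_j\le\theta/2$ and $V\Delta\mu_j\le\theta/2$ on the respective gaps, and that adjacent gaps have comparable lengths.

Write $\langle x\rangle:=\sqrt{1+x^2}$ and $E_\Lambda(h)^2:=\sum_j\Delta\lambda_j|h(\lambda_j)|^2$, and define $E_M$ in the same way. We must show that
$$E:=E_\Lambda(\langle x\rangle f)+E_M(V\hat f)\quad\text{is comparable to}\quad\|xf\|+\|V\hat f\|.$$
Below, $C$ may depend on $S,\underline\alpha,\overline\alpha$ and $K$, whereas $C_0$ and $C_1$ depend only on $S$ and $\theta$. We use the stable Wirtinger and trace estimates of [5, Section 3], and recall their proofs.

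### 6.1. Lower frame bound

Let $\ell$ be the piecewise linear interpolant of $h\in\mathcal H$ on $\Lambda$. On each gap, $(h-\ell)'$ is $h'$ minus its mean. Lemma A therefore gives
$$\|W(h-\ell)\|\le\theta\|\xi\hat h\|,\qquad\text{while}\qquad\|\ell\|\le CE_\Lambda(h).\tag{6}$$
The same argument on the Fourier side gives
$$\|V\hat f\|\le\theta\|xf\|+CE.\tag{7}$$

We claim that for all $h\in\mathcal H$ and $v\in\mathbb R$,
$$|v|\,\|h\|\le\|S_1\hat h\|+C_0\bigl(\|h\|+\|(x-v)h\|\bigr)+C|v|E_\Lambda(h).\tag{8}$$
Put $t:=w(|v|)$. We may assume that $\|S_1\hat h\|\le|v|\|h\|$ and $t\ge2/(1-\theta)$, since otherwise (8) is immediate. Then (2), with the supporting line at $|v|$, gives $\|\xi\hat h\|\le(1+t)\|h\|$. By concavity, $\min\{W(x),t\}\ge t(1-|x-v|/|v|)$. Hence, by (6),
$$t\|h\|-\frac t{|v|}\|(x-v)h\|\le\|W(h-\ell)\|+t\|\ell\|\le\theta(1+t)\|h\|+CtE_\Lambda(h).$$
Since $t-\theta(1+t)\ge(1-\theta)t/2$, this proves (8).

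Apply (8) to $h=f_v$ and take the norm in $L^2(dv)$. Lemma 2 and the identity $\int v^2g(x-v)^2\,dv=x^2+m_2$ give
$$\|xf\|\le\|V\hat f\|+C_1\|f\|+CE\le(1+C_1/K)\|V\hat f\|+CE.$$
Choose $K$ so large that also $\theta(1+C_1/K)<1$. Since $\|xf\|<\infty$, combining the last inequality with (7) yields $\|xf\|+\|V\hat f\|\le CE$.

### 6.2. Upper frame bound

If $z$ is an endpoint of an interval $I$, then $|h(z)|\le|h(x)|+\int_I|h'|$ for $x\in I$. Consequently,
$$|I|\,|h(z)|^2\le2\int_I|h|^2+2|I|^2\int_I|h'|^2.$$
Multiplying by the weights and summing over the gaps, we get
$$E\le C\bigl(\|f\|_{H(S)}+\|\langle x\rangle f'/W\|\bigr).$$
It remains to estimate the last norm.

For $v\ne0$, the supporting line at $|v|$ has $a\le W(v)$ and $b\le W(v)/|v|$. Using (2) with $k=1$ and the identity $g(x-v)f'(x)=f_v'(x)-g'(x-v)f(x)$, we find
$$\frac{|v|}{W(v)}\|g(\cdot-v)f'\|\le4\pi|v|\,\|f_v\|+2\pi\|S_1\widehat{f_v}\|+|v|\,\|g'(\cdot-v)f\|.$$
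By Lemma 2, the $L^2(dv)$ norm of the right side is at most $C\|f\|_{H(S)}$. For the left side, subadditivity gives $W(v)\le CW(x)$ when $|v-x|\le1$. Since $g$ is even and $g(0)>0$, we also have $\int_{-1}^1(x+y)^2g(y)^2\,dy\ge C^{-1}\langle x\rangle^2$. The $L^2(dv)$ norm of the left side is therefore at least $C^{-1}\|\langle x\rangle f'/W\|$. This proves the upper bound and completes the proof. ∎
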